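\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{C^{\infty}(M)}
\def\A{\mathcal{A}}
\def\st{\mathrm{st}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\blacklozenge$}

\begin{document}

\title{Existence of Poisson brackets with prescribed Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any $m-2k$ smooth functions on an $m$-dimensional manifold, independent almost everywhere, are Casimirs of a Poisson bracket of rank $2k$ almost everywhere. No auxiliary structure is needed. We also determine, up to the middle dimension of the leaves, how small the set where the rank drops can be. For $c\leq k$ and $(k,c)\neq(2,2)$, it can have codimension greater than $c$ in the regular set of the functions if and only if the tangent bundle of their level sets admits a complex structure over the $c$-skeleton. Finally, we characterize the sets of functions that are centers of Poisson brackets.
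\end{abstract}

\vspace{3mm} \noindent {\bf Keywords:} Poisson bracket, Casimir function, Liouville form, Weinstein handle, $h$-principle.

\vspace{3mm} \noindent {\bf MSC (2020):} 53D17, 53D05, 57R17.

\section{Introduction}
Let $M$ be a smooth manifold of dimension $m$. A Lie bracket on $\C$ that obeys the Leibniz rule is called a \emph{Poisson bracket}. It is encoded by a bivector field $\Lambda$, and it partitions $M$ into \emph{symplectic leaves}, whose dimension is the rank of $\Lambda$. Its center consists of the \emph{Casimirs}, the functions that are constant on every leaf. These are often known in advance, as invariants or constraints of a system, and one then looks for a bracket that fits them.

The model for such a construction is the formula of Flaschka and Ratiu \cite{Da,GMP}. Given a volume form $\Omega$ and arbitrary functions $f_1,\ldots,f_{m-2}$, the relation
\begin{equation}\label{FR}
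\{h_1,h_2\}\,\Omega=dh_1\wedge dh_2\wedge df_1\wedge\ldots\wedge df_{m-2}
\end{equation}
defines a Poisson bracket with these Casimirs, of rank $2$ wherever they are independent. Damianou and Petalidou \cite{DP} extended (\ref{FR}) to $m-2k$ functions and rank $2k$; see also \cite{Pe}. For even $m$, their main theorem requires an almost symplectic structure on $M$ and a $2$-form $\sigma$, with prescribed kernel on a dense open set, that solves the nonlinear equation
\begin{equation}\label{DPeq}
2\sigma\wedge\delta(\sigma)=\delta(\sigma\wedge\sigma),
\end{equation}
where $\delta$ is the codifferential. For odd $m$ it requires an almost cosymplectic structure and a solution of a similar system. The theorem does not say whether a solution exists.

For $k\geq2$ this is a real difficulty. Local solutions cannot be patched with a partition of unity, and the level sets of the functions need not admit symplectic forms. Even on foliations with noncompact leaves, leafwise symplectic forms may fail to exist \cite{Be1}, although they obey an $h$-principle under an openness assumption \cite{Be2}. So the rank must be allowed to drop. The strongest general existence result known to us is due to Cavalcanti and M\u{a}rcu\c{t} \cite{CM}, who build on a construction in \cite{Wa}. They obtain Poisson structures of any given rank on the open simplices of a triangulation, and hence a structure that is symplectic outside a set of codimension one on every even-dimensional manifold. No Casimirs are prescribed there.

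Here we address the following problem. \emph{Given $f_1,\ldots,f_l$ on a manifold of dimension $m=l+2k$, is there a Poisson bracket of rank $2k$ with these Casimirs, and how small can the set be on which its rank drops?} Let $V$ be the open set where the $df_j$ are independent, and let $E\subset TV$ be their common kernel. We prove (Theorem \ref{main}) that a bracket always exists. It is given by
\begin{equation}\label{formula}
\{h_1,h_2\}\,(d\alpha)^k\wedge df_1\wedge\ldots\wedge df_l=k\,dh_1\wedge dh_2\wedge(d\alpha)^{k-1}\wedge df_1\wedge\ldots\wedge df_l
\end{equation}
on the complement of a closed null set $\Sigma$ in $V$, for a suitable $1$-form $\alpha$, and it vanishes elsewhere. Moreover, for $c\leq k$ and $(k,c)\neq(2,2)$, \emph{a bracket with $\Sigma$ of codimension greater than $c$ exists if and only if $E$ admits a complex structure over the $c$-skeleton of $V$.} Nothing is assumed about properness or about the singularities of the $f_j$. Under the hypothesis on $M$ made in \cite{DP}, and in particular on $\R^m$, we reach codimension $k+1$ for $k\neq2$. Even for $l=0$, the codimension one of \cite{CM} improves to three on orientable manifolds of even dimension at least six, and three is optimal. We then treat all ranks and arbitrary families of functions, and characterize the centers of Poisson brackets (Theorem \ref{center}).

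The idea of making a Poisson tensor vanish to infinite order at a convex end comes from \cite{Wa,CM}. The handles are those of Weinstein \cite{We}, and we attach them by Eliashberg's method \cite{El,CE}. For $l=0$ our proof is essentially a combination of these ideas. The main new task is to attach the handles on all level sets at once, although their topology varies. We use a triangulation in general position in the sense of Thurston \cite{Th}. Its simplices appear and disappear, from one level set to the next, only at points of $\Sigma$ or outside $V$, so no handles ever have to be created or cancelled.

Section 2 collects the tools, section 3 contains the theorems, and section 4 gives examples and states what remains open.

\section{Preliminaries}
Manifolds are smooth, Hausdorff, second countable and without boundary. A set has \emph{codimension greater than $c$} if it lies in a countable union of submanifolds of codimension greater than $c$.

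\subsection{Liouville forms along the fibres}
Let $F:U\to\R^l$ be a submersion with fibres of dimension $2k\geq2$, and put $E=\ker dF$. Unless we say otherwise, vector fields are sections of $E$, forms are sections of $\bigwedge E^*$, and $d$ is the differential along the fibres. A closed nondegenerate $2$-form $\omega$ is a symplectic form on each fibre, so it defines a Poisson bracket on $U$ by
\begin{equation}\label{leafwise}
\{h_1,h_2\}\,\omega^k=k\,dh_1\wedge dh_2\wedge\omega^{k-1}.
\end{equation}
A \emph{Liouville form} is a $1$-form $\lambda$ with $d\lambda$ nondegenerate. Its \emph{field} $Z$ is defined by $i_Zd\lambda=\lambda$, and the flow of $Z$ satisfies
\begin{equation}\label{transport}
\lambda=e^t\,\Phi_{-t}^*\lambda .
\end{equation}

\begin{definition}
A \emph{barrier} for $Z$ is a smooth function $g\geq0$ with compact support such that $Zg\leq0$. A Liouville form is \emph{convex} if at each point some barrier for its field is positive.
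\end{definition}

If $\tilde\Phi$ is the flow of a complete positive multiple of $Z$ and $g$ is a barrier, then so is $g\circ\tilde\Phi_t$. Hence it is enough to check convexity at one point of each orbit. The backward orbits of a convex form are relatively compact, so they exist for all time.

\begin{lemma}\label{transfer}
Let $\lambda$ be a convex Liouville form on $U$ with field $Z$, and let $O\subset U$ be open and invariant under the backward flow of $Z$. Let $Z'$ be a vector field equal to $Z$ on $O$. Suppose that every backward orbit of $Z$ and of $Z'$ meets $O$. Then:
\begin{enumerate}
\item[i)] $\lambda|_O$ extends uniquely to a Liouville form $\lambda'$ on $U$ with field $Z'$, and $\lambda'$ is convex;
\item[ii)] for each $q\notin O$ there is a barrier $g$ for $Z'$ with $(Z'g)(q)<0$;
\item[iii)] the inclusion $O\subset U$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
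The backward flow of $Z$, of $Z'$, or of a complete positive multiple of either, carries any compact set into $O$ for all large times. This gives (iii). It also shows that (\ref{transport}), with the flow of $Z'$ and $t$ large, defines $\lambda'$.

Each $Z'$-orbit contains a point $q\in O$. Take a barrier $g$ for $Z$ with $g(q)>0$. For large $t$, the function $g\circ\tilde\Phi_t$ is supported in $O$, so it is a barrier for $Z'$. It is positive at $\tilde\Phi_{-t}(q)$, which lies on the same $Z'$-orbit. This proves (i).

Finally, let $q\notin O$ and let $g$ be a barrier for $Z'$ with $g(q)>0$. By the first sentence of the proof, the forward orbit of $q$ leaves the support of $g$. So $Z'g<0$ somewhere on this orbit, and a translate of $g$ by the flow satisfies (ii).
\end{proof}

\vspace{2mm}
For $0\leq i\leq k$ we use the Weinstein handle of index $i$. Write points of $\R^{2k}$ as $(x,y)$, with $y\in\R^i$ and $x=(p,z,w)\in\R^i\times\R^{k-i}\times\R^{k-i}$. The form
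\[
\lambda_\st=2p\cdot dy+y\cdot dp+\tfrac12(z\cdot dw-w\cdot dz)
\]
has the field $Z_\st=\xi_\st-y\partial_y$, where $\xi_\st=2p\partial_p+\frac12(z\partial_z+w\partial_w)$.

\subsection{Triangulations in general position}\label{triang}
Let $F:V\to\R^l$ be a submersion, with $\dim V=m=l+2k$. Consider a smooth triangulation of $V$, with barycentric coordinates $t_v$. Simplices are taken open unless we say otherwise. The triangulation is in \emph{general position} if, at every point of every closed $m$-simplex, any $2k$ of the differentials of its barycentric coordinates are linearly independent on $E$. Equivalently, $dF$ at that point is injective on the direction of each $l$-dimensional face. Such triangulations exist by Thurston's jiggling lemma \cite{Th}, which is proved for noncompact manifolds in \cite[Corollary 8.12]{FPT}. We fix one, together with a Riemannian metric.

Simplices of dimension at least $l$ are transverse to the fibres, and the others meet each fibre in a discrete set. Let $U_i$ be the union of the simplices of codimension at most $i$. It is open, and it retracts by deformation onto the dual $i$-skeleton.

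For a simplex $T$, put $\rho_T=1-\sum_{v\in T}t_v$. Near a point of $T$, this function is comparable to the distance to $T$. It is only piecewise smooth, and an inequality for $Z\rho_T$ at a point will mean that inequality for each closed $m$-simplex containing the point. In particular, $Z\rho_T<0$ implies that $\rho_T$ decreases strictly along orbits. We say that $Z$ \emph{points to} $T$ if each point of $T$ has a neighborhood $N$ and a constant $\delta_N>0$ such that
\begin{equation}\label{cone}
Z\rho_T<-\delta_N|Z|
\end{equation}
at the points of $N$ where $Z$ is defined. Condition (\ref{cone}) is open, convex in $Z$, and invariant under multiplication of $Z$ by positive functions.

\begin{lemma}\label{cell}
Each simplex $S$ of codimension $i\leq k$ carries a vector field $\xi$, tangent to $S$ and to the fibres, with the following properties.
\begin{enumerate}
\item[i)] Its zero set $C$ is a closed contractible submanifold of $S$ on which $F$ is a local diffeomorphism. Every backward orbit converges to a point of $C$.
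\item[ii)] Near $C$ there are coordinates $(b,x)\in C\times\R^{2k-i}$ on $S$ in which $F(b,x)=F(b)$ and $\xi=\xi_\st$.
\item[iii)] It points to every proper face of $S$ of codimension at most $k$ in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $F|_S$ have dimension $\nu=2k-i$. Any $\nu$ of the forms $dt_v$, $v\in S$, are independent on them, uniformly on the compact set $\overline S$. Consider the proper function $\phi=\sum_{v\in S}t_v^{-n}$ on $S$.

At a fibrewise critical point of $\phi$ we have $\sum\mu_v\,dt_v=0$, where $\mu_v=t_v^{-n-1}$. Number the vertices so that $\mu_0\geq\mu_1\geq\ldots$. The independence of $dt_0,\ldots,dt_{\nu-1}$ gives $\mu_0\leq K_1\mu_\nu$. Since $t_v\leq1$, the fibrewise Hessian satisfies, on unit vectors,
\[
n(n+1)\sum t_v^{-n-2}dt_v^2-n\sum\mu_v\nabla^2t_v\ \geq\ n\mu_0\big(K_2(n+1)-K_3\big).
\]
The constants $K_j>0$ do not depend on $n$. So for large $n$ all fibrewise critical points are nondegenerate minima. They form a closed submanifold $C$ on which $F$ is a local diffeomorphism. The backward fibrewise gradient flow carries every compact subset of $S$ into an invariant tubular neighborhood of $C$. Hence $C\simeq S$ is contractible. The Morse lemma with parameters now gives coordinates near $C$ with $\phi=\phi(b)+|x|^2$. In these, $\xi_\st\phi>0$ off $C$.

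Let $S^+\subset\overline S$ be the set where at most $\nu$ of the $t_v$, $v\in S$, vanish. It contains the faces in (iii). By general position and a partition of unity, there is a smooth field $\xi_0$ on $S^+$, tangent to the fibres, with $\xi_0t_v<0$ wherever $t_v=0$. It points to those faces, and $\xi_0\phi>0$ near $S^+\setminus S$. Glue $\xi_\st$ near $C$, $\xi_0$ near $S^+\setminus S$, and the fibrewise gradient of $\phi$ elsewhere. The resulting field $\xi$ satisfies $\xi\phi>0$ off $C$. As $\phi$ is proper, (i) follows.
\end{proof}

\vspace{2mm}
Sending a point to the limit of its backward orbit extends the coordinate $b$ to a submersion $b:S\to C$. It is locally constant on the fibres of $F|_S$.

\subsection{Isotropic spheres}
Contact structures are cooriented. An \emph{almost contact structure} is a cooriented hyperplane field carrying a nondegenerate $2$-form, given up to a positive factor. A \emph{formal isotropic embedding} of $\Gamma$ into a contact manifold is an embedding $\iota$ together with a homotopy of monomorphisms, covering $\iota$, from $d\iota$ to an isotropic one. We need two results of Gromov and Eliashberg \cite{Gr,El,EM,CE}, in the form given in \cite[\S2.1]{CE2}.

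\begin{theorem}\label{hp}
Let $P$ be a contact manifold of dimension $2k-1$, and let $\Gamma$ be a sphere of dimension $i-1$.
\begin{enumerate}
\item[a)] If $i<k$, the inclusion of the isotropic embeddings $\Gamma\to P$ into the formal ones is a weak homotopy equivalence.
\item[b)] If $i=k\geq3$, every formal isotropic embedding is homotopic, through formal ones, to an isotropic embedding.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{match}
Let $\zeta$ and $\zeta_0$ be contact structures on a manifold $P$ of dimension $2k-1$. Let $\Gamma\subset P$ be a sphere of dimension $i-1$, isotropic for $\zeta_0$, and let $\zeta^t$ be a path of almost contact structures on $TP|_\Gamma$ from $\zeta$ to $\zeta_0$. Suppose that $\zeta,\zeta_0,\zeta^t$ depend smoothly on a parameter $b$ in a manifold $C$.
\begin{enumerate}
\item[a)] If $i<k$, there are diffeotopies $\psi_t$ of $P$ with $\psi_0=\mathrm{id}$ and $\psi_1^*\zeta=\zeta_0$ near $\Gamma$, such that the path $(\psi_t^*\zeta)|_\Gamma$ is homotopic to $\zeta^t$ with fixed ends. They are smooth in $b$ and compactly supported, locally uniformly in $b$.
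\item[b)] If $i=k\neq2$, the same holds over a neighborhood of any given point of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=1$ a contact structure is an orientation, and $\psi_t=\mathrm{id}$ will do. Let $k\geq2$, and first fix $b$. Choose automorphisms $A_t$ of $TP|_\Gamma$ with $A_0=\mathrm{id}$ and $A_t^*\zeta=\zeta^t$. Their restrictions to $T\Gamma$ make the inclusion a formal isotropic embedding for $\zeta$. Theorem \ref{hp} deforms it, through formal isotropic embeddings $(\iota_u,A_{u,t})$, to a genuine one, so that $A_{1,t}=d\iota_1$.

Extend $\iota_u$ to a diffeotopy $\psi_u$. By homotopy lifting, extend the $A_{u,t}$ to isomorphisms defined on $TP|_\Gamma$, with
\[
A_{0,t}=A_t,\qquad A_{u,0}=d\psi_u,\qquad A_{u,1}^*\zeta=\zeta_0 .
\]
The path $A_{1,t}$ is constant on $T\Gamma$. It is therefore the differential along $\Gamma$ of a continuation of the diffeotopy that is stationary on $\Gamma$. At the end of this continuation, the pullback of $\zeta$ agrees with $\zeta_0$ along $\Gamma$ as an almost contact structure. The Gray--Moser argument gives a last continuation, stationary on $\Gamma$, after which they agree near $\Gamma$. It does not change the almost contact structure along $\Gamma$. The square $A_{u,t}^*\zeta$ provides the required homotopy.

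Gray's theorem extends this solution to nearby values of $b$, which proves (b). For (a), every step above is parametric once the formal homotopies $(\iota_u,A_{u,t})$ are chosen in a family. To choose them, fix relatively compact neighborhoods $P_0\Subset P_1\Subset\ldots\Subset P_{\dim C+1}$ of $\Gamma$. Triangulate $C$ so finely that, over each closed simplex, Gray's theorem trivializes the family $\zeta$ near $\overline P_{\dim C+1}$ by embeddings close to the inclusion. Apply Theorem \ref{hp}(a), over each $j$-simplex, to a fixed open contact manifold lying between $P_j$ and $P_{j+1}$. By induction on $j$, this gives formal homotopies over the $j$-skeleton with images in $P_{j+1}$.
\end{proof}

\section{Poisson structures with prescribed Casimir functions}
We first show that a convex Liouville form on an open subset of $M$ yields a Poisson bracket on all of $M$. We then construct such forms on large open sets.

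\subsection{Extension by zero}
\begin{proposition}\label{flat}
Let $U\subset M$ be open, and let $\lambda$ be a convex Liouville form along the fibres of a submersion defined on $U$. There is a function $\phi\in C^\infty(U)$ such that $d(e^\phi\lambda)$ is nondegenerate and its Poisson tensor $\Lambda$, extended by zero, is a smooth Poisson tensor on $M$.
\end{proposition}
\begin{proof}
Put $\omega=d\lambda$. Since $k\,d\phi\wedge\lambda\wedge\omega^{k-1}=(Z\phi)\,\omega^k$, we have
\[
\big(d(e^\phi\lambda)\big)^k=e^{k\phi}(1+Z\phi)\,\omega^k.
\]
So $d(e^\phi\lambda)$ is nondegenerate if $Z\phi\geq0$, and by (\ref{leafwise}) its bracket is
\begin{equation}\label{rescaled}
\{h_1,h_2\}\,\omega^k=\frac{k\,e^{-\phi}}{1+Z\phi}\,dh_1\wedge dh_2\wedge\big(\omega^{k-1}+(k-1)\,d\phi\wedge\lambda\wedge\omega^{k-2}\big).
\end{equation}
Fix a Riemannian metric on $M$. Take $\phi=1/v$, where $v>0$, $Zv\leq0$, and $v$ and each of its derivatives are bounded. Differentiating (\ref{rescaled}) and using $1+Z\phi\geq1$, we get
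\[
|\nabla^s\Lambda|\leq K_s\,A_s\,v^{-n_s}e^{-1/v}\leq K_s'\,A_s\,v .
\]
Here $K_s,K'_s,n_s$ are constants, and $A_s$ is a continuous function on $U$ that does not depend on $v$.

Choose barriers $g_1,g_2,\ldots$ such that the sets $\{g_j>0\}$ cover $U$. Put $v=\sum\varepsilon_jg_j$, with $\varepsilon_j>0$ so small that
\[
\varepsilon_j|\nabla^sg_j|\leq2^{-j}\quad\mbox{and}\quad\varepsilon_jA_sg_j\leq2^{-j}\qquad\mbox{for }0\leq s\leq j.
\]
Then $v$ has the properties required above, and each $A_sv$ tends to $0$ at infinity in $U$. Thus all derivatives of $\Lambda$ tend to $0$ at the frontier of $U$, and the extension by zero is smooth. The identity $[\Lambda,\Lambda]=0$ holds on $U$, and it holds off $U$ because $\Lambda$ vanishes there.
\end{proof}

\subsection{Brackets of maximal rank}
We keep the notation of subsection \ref{triang}.

\begin{proposition}\label{handles}
Let $0\leq c\leq k$ with $(k,c)\neq(2,2)$, and suppose that $E|_{U_c}$ carries a nondegenerate $2$-form $\eta$. If $c<k$, there is a convex Liouville form on $U_c$. If $c=k$, there is one on the complement in $U_k$ of a closed set of codimension greater than $k$.
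\end{proposition}
\begin{proof}
For $i\leq c$ and $i<k$, we construct by induction a convex Liouville form on $U_i$ such that:
\begin{enumerate}
\item[(A)] its differential is homotopic to $\eta|_{U_i}$ through nondegenerate forms;
\item[(B)] its field points to every simplex $T$ with $i<\mathrm{codim}\,T\leq c$.
\end{enumerate}
The step $i=c=k$ is the same except for one modification, and (A) and (B) are not needed there. Whenever we use Lemma \ref{cell}, we arrange that $d\lambda_\st$ and $\eta$ define the same orientation. This is possible because changing the sign of one $x$-coordinate does not affect $Z_\st$.

For $i=0$, take $\lambda_\st$ near $C$ in each $m$-simplex, and extend it by (\ref{transport}) along the field $\xi$ of Lemma \ref{cell}. The functions $\beta(b)\gamma(|x|)$ are barriers, where $\beta\geq0$ is a bump function and $\gamma$ is a nonincreasing cutoff with small support. So the form is convex. Property (A) holds because the simplices are contractible, and (B) is Lemma \ref{cell}(iii).

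Now let $i\geq1$. Put $U'=U_{i-1}$ and $U=U_i$, and let $\lambda$ be the form on $U'$, with field $Z$. The simplices of codimension $i$ are disjoint closed submanifolds of $U$, and they form a locally finite family. We work near all of them simultaneously, and describe the construction for one, $S$. Write $\rho=\rho_S$.

\vspace{2mm}
\noindent\emph{Step 1: extending the field over $S$.}
As $S$ is contractible and transverse to the fibres, it has a tubular neighborhood with coordinates $(q,y)\in S\times\R^i$ in which $F(q,y)=F(q)$. By (B), there is a thin tube $\mathcal N$ around $S$, closed in $U$ and with compact discs as fibres, such that
\[
\rho>0\quad\mbox{and}\quad Z\rho<-\delta(q)|Z|\qquad\mbox{on }\mathcal N\setminus S,
\]
for some continuous function $\delta>0$. We take the tubes of different simplices disjoint.

Choose a smooth function $\varepsilon>0$ on $S$ that tends to $0$ at infinity. We take $\varepsilon$ and $|d\varepsilon|$ so small, pointwise, that $R=\{\rho\leq\varepsilon(q)\}\cap\mathcal N$ lies in the interior of $\mathcal N$ and $Z(\rho-\varepsilon)<0$ on $\mathcal N\setminus S$. Let $O$ be the complement in $U'$ of all the sets $R$. It is open and invariant under the backward flow of $Z$. Since $R\cap\{\rho\geq a\}$ is compact for every $a>0$, we have:
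\begin{itemize}
\item[$(*)$] if $Z'\rho<0$ on $R\setminus S$, then every backward $Z'$-orbit starting in $R\setminus S$ reaches $O$.
\end{itemize}

Take $\xi$ from Lemma \ref{cell}, and put $X=\xi(q)-y\partial_y$ on $\mathcal N$. On each closed $m$-simplex containing $S$, the function $\rho$ is smooth, vanishes on $S$, and is locally comparable to $|y|$. Hence, near $S$,
\[
(y\partial_y)\rho=\rho+O(|y|^2)\quad\mbox{and}\quad|\xi\rho|\leq A(q)\,|\xi(q)|\,\rho,
\]
with $A$ continuous. Multiply $\xi$ by a positive function, equal to $1$ near $C$, so that $A|\xi|<1/2$. Then $X\rho<0$ on a punctured neighborhood of $S$.

Cover each simplex $T$ with $i<\mathrm{codim}\,T\leq c$ by the interiors of compact sets $N$ on which (\ref{cone}) holds both for $Z$ and for the fields $\xi$. We choose them in the open star of $T$ and locally finite in $V\setminus\partial T$. All these sets together then form a locally finite family in $U$, and they miss $C$. On $S$ we have $X=\xi$. So the points at which $X$ violates one of the inequalities (\ref{cone}) form a closed set that misses $S$.

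Let $\chi$ be a cutoff function equal to $1$ near $S$. We take its support inside the interior of $R$, away from that closed set, and so thin that $X\rho<0$ there off $S$. Put
\[
Z_1=(1-\chi)Z+\chi X .
\]
This field is smooth on $U$ and tangent to $S$. It satisfies (B), and $Z_1\rho<0$ on $R\setminus S$. By $(*)$ and Lemma \ref{transfer}, $\lambda|_O$ extends to a Liouville form $\lambda_1$ on $U'$ with field $Z_1$.

\vspace{2mm}
\noindent\emph{Step 2: a cross-section.}
Near $C$ we have coordinates $(b,x,y)$ in which $Z_1=Z_\st$. Choose a smooth function $a(b)>0$ so small that $L=\{|x|\leq a,\ |y|\leq a\}$ is closed in $U$, lies in $R$ and misses the sets $N$, and that $Z_1=Z_\st$ near $L$. On $L$ we have $|y|/\mu\leq\rho\leq\mu|y|$ for some function $\mu(b)\geq1$. Put
\[
P=\{|y|=a(b),\ |x|<a'(b)\},\qquad\Gamma=P\cap\{x=0\}.
\]
We take $a'$ so small that orbits starting on $P$ stay in $L$ for time $2$, and also until $|y|<a/\mu^2$.

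These forward orbits never leave $R$. Along them $b=b(q)$ is constant and $\rho$ decreases. When $|y|<a/\mu^2$, the value of $\rho$ is less than its values on $P$ over $b$. So each orbit meets $P$ at most once. Let $\partial_s$ be a complete field on $U'$ of the form $\theta Z_1$, with $0<\theta\leq1$. Its flow identifies the union of the orbits through $P$ with $P\times\R$, and $P\times[0,2]\subset L$.

We regard $P$ as a family, parametrized by $b\in C$, of copies of $\mathbb S^{i-1}\times\R^{2k-i}$. They carry the contact structures $\zeta=\ker\lambda_1$ and $\zeta_0=\ker\lambda_\st$, and $\Gamma$ is isotropic for $\zeta_0$.

\vspace{2mm}
\noindent\emph{Step 3: the formal data.}
Fix one value of $b$. Let $D$ be the $i$-disc formed by the point $(b,0,0)$ and the part of $\Gamma\times[-\tau,\infty)$ over $b$, with $\tau$ so large that $\partial D\subset O$. This is a normal disc to the contractible submanifold $S$. By Lemma \ref{transfer}(iii), $U$ is therefore homotopy equivalent to $O$ with one such disc attached for each $S$.

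On that space, by (A), $\eta$ is homotopic to a form equal to $d\lambda$ on $O$. Because the orientations agree, we may further make it equal to $d\lambda_1$ on the part $s\leq0$ of $D$, and to $d\lambda_\st$ on the part $s\geq1$, including the center. A nondegenerate form on $TP\oplus\R\partial_s$ induces an almost contact structure on $TP$, and the forms inducing a given one make up a convex set. So, up to homotopy, what remains on $\Gamma\times[0,1]$ is a path $\zeta^t$ of almost contact structures from $\zeta$ to $\zeta_0$. As $C$ is contractible, this path extends to a family over $C$.

\vspace{2mm}
\noindent\emph{Step 4: matching with the standard handle.}
If $i<k$, put $C^*=C$ and $s_0=0$. If $i=k$, let $C^*$ be the union of the top-dimensional simplices of a fine triangulation of $C$, and let $s_0:C^*\to[0,\infty)$ be smooth and proper. In both cases Lemma \ref{match} gives diffeotopies $\psi_t$ over $C^*$, which we take stationary near $t=0$ and $t=1$. Let $S^*=b^{-1}(C^*)\subset S$, and let $U^*$ be the union of $U'$ and all the sets $S^*$. Then $U^*=U$ if $i<k$. If $i=k$, the set $U\setminus U^*$ is closed in $U$ and has codimension greater than $k$.

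We change $Z_1$ twice over $C^*$. First, in the region $s_0\leq s\leq s_0+1$, we bend its orbits into the curves
\[
t\mapsto\big(\psi_t^{-1}(p),\,s_0+t\big),\qquad p\in P .
\]
Transport $\lambda_1$ from the region $s\leq s_0$ along the new field, by (\ref{transport}). It induces the contact structure $\psi_t^*\zeta$ on the level $s=s_0+t$. So near $\Gamma\times[s_0+1,\infty)$ it equals $e^h\lambda_\st$, where $h$ is constant along orbits. Choose a smooth function $\kappa(b)>0$ with $\log\kappa>h$ on $\Gamma$. Second, slow the field down near $\Gamma\times(s_0+1,s_0+2)$, so that the orbits close to $\Gamma$ are delayed by the time $\log\kappa-h$. By (\ref{transport}), the transported form now equals $\kappa\lambda_\st$ near $\Gamma\times[s_0+2,\infty)$.

Call the resulting field $Z_2$. The changes take place in a set $\mathcal B\subset R\setminus S$ that is compact over compact subsets of $C^*$. We claim that $\mathcal B$ is closed in $U^*$, so that $Z_2$ is smooth there. Let points $(p_j,s_j)\in\mathcal B$, with parameters $b_j$, converge to $q\in U^*$. It suffices to show that the $b_j$ stay in a compact subset of $C^*$. We have $b_j\to b(q)$, which settles the case $i<k$ and the case $q\in S^*$. If $i=k$ and $q\in U'$, a neighborhood of $q$ flows backward into $O$ in bounded time. Then the $s_j$ are bounded, hence so are the $s_0(b_j)$, and $s_0$ is proper. The claim follows.

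A backward orbit of $Z_2$ in $U'$ crosses the modified region at most once, and otherwise follows $Z_1$. So it reaches $O$. By Lemma \ref{transfer}, $\lambda|_O$ extends to a convex Liouville form $\lambda_2$ on $U'$ with field $Z_2$. It is the transported form just described. Backward orbits of points of $U'$ close to $C^*$ run inside $L$ to a small neighborhood of $\Gamma\times\{s_0+2\}$. Therefore $\lambda_2=\kappa\lambda_\st$ near $C^*$, off $S$, and $\lambda_2$ extends smoothly to a neighborhood of $C^*$. Every point of $S^*$ flows backward into that neighborhood. So (\ref{transport}) extends $\lambda_2$ to a Liouville form on $U^*$.

\vspace{2mm}
\noindent\emph{Step 5: verification.}
For convexity, it remains to find a barrier that is positive at a given point of $C^*$. Take
\[
g_0=\beta(b)\,\gamma(|x|)\,\gamma(|y|),
\]
with $\beta$ and $\gamma$ as before, $\gamma=1$ near $0$, and with support so small that $Z_2=Z_\st$ on it. Then $Z_2g_0\leq0$ outside a compact subset $Q$ of $R\setminus S$. By Lemma \ref{transfer}(ii), a finite sum $g_1$ of barriers on $U'$ satisfies $Z_2g_1<0$ on $Q$. Adding a large multiple of $g_1$ to $g_0$ gives the required barrier.

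Finally, let $i<k$. Property (B) holds because $Z_2=Z_1$ outside $L$. The form $d\lambda_2$ equals $d\lambda$ on $O$, and $d\lambda_1$ on the part $s\leq0$ of $D$. On $\Gamma\times[0,1]$ it gives the path $\psi_t^*\zeta$; here $Z_2$ and $\partial_s$ are interchangeable up to homotopy, both being positively transverse to the levels. On the rest of $D$ it induces $\zeta_0$ on the levels and equals $\kappa\,d\lambda_\st$ near the center. Since $\psi_t^*\zeta$ is homotopic to $\zeta^t$, Step 3 gives (A).
\end{proof}

\vspace{3mm}
We can now state the main result.

\begin{theorem}\label{main}
Let $f_1,\ldots,f_l$ be smooth functions on a manifold $M$ of dimension $l+2k$, with $l\geq0$ and $k\geq1$. Let $V$ be the open set where their differentials are independent, and put $E=\bigcap\ker df_j\subset TV$. Let $0\leq c\leq k$ with $(k,c)\neq(2,2)$. Suppose that $E$ admits a complex structure over the $c$-skeleton of $V$; this is automatic for $c=0$.

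Then there are a closed subset $\Sigma$ of $V$ of codimension greater than $c$, and an ordinary $1$-form $\alpha$ on $U=V\setminus\Sigma$, such that formula (\ref{formula}), extended by zero, defines a smooth Poisson bracket on $M$ with the following properties.
\begin{enumerate}
\item[i)] It has rank $2k$ on $U$, and its leaves there are the connected components of the level sets of $(f_1,\ldots,f_l)|_U$.
\item[ii)] Its Casimirs are exactly the functions $h$ with $dh\wedge df_1\wedge\ldots\wedge df_l=0$.
\item[iii)] If $c<k$, then $\Sigma$ has codimension greater than $c$ in every level set of $(f_1,\ldots,f_l)|_V$.
\end{enumerate}
Conversely, let $c\geq0$ be arbitrary. If a Poisson bracket with Casimirs $f_1,\ldots,f_l$ has rank $2k$ on $V$ outside a closed set of codimension greater than $c$, then $E$ admits a complex structure over the $c$-skeleton of $V$.
\end{theorem}
\begin{proof}
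Put $F=(f_1,\ldots,f_l)|_V$ and triangulate $V$ in general position. The set $U_c$ has the homotopy type of a $c$-dimensional complex. By cellular approximation, $E|_{U_c}$ admits a complex structure, and hence a nondegenerate $2$-form. Proposition \ref{handles} gives a convex Liouville form $\lambda$ on an open set $U$ whose complement $\Sigma$ in $V$ has codimension greater than $c$. Take $\phi$ from Proposition \ref{flat}, and let $\alpha$ be any ordinary $1$-form whose restriction to $E$ is $e^\phi\lambda$. Then (\ref{formula}) is (\ref{leafwise}) for $\omega=d(e^\phi\lambda)$. This gives the bracket and (i).

A function $h$ is a Casimir if and only if $dh$ vanishes on $E|_U$. Since $U$ is dense in $V$, and $df_1\wedge\ldots\wedge df_l=0$ off $V$, this is (ii). If $c<k$, then $\Sigma$ is the union of the simplices of codimension greater than $c$, and (iii) follows from general position.

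For the converse, the image of $\Lambda^\#$ over $V$ lies in $E$. So $\Lambda$ defines a nondegenerate $2$-form on $E$, and hence a complex structure, outside the given closed set. By transversality, the inclusion of the $c$-skeleton is homotopic to a map that avoids this set. Pulling back along that map gives the required complex structure.
\end{proof}

\begin{remark}
{\rm The hypothesis for $c=1$ says that $E$ is orientable. If it holds and $k\geq2$, then by (iii) $\Sigma$ does not disconnect any level set. Thus \emph{every} connected component of a level set in $V$ contains an open dense symplectic leaf.}
\end{remark}

\subsection{Brackets of arbitrary rank}
We now drop all conditions on the number of functions. For a subset $\A\subset\C$, let $r(x)$ be the dimension of the span of $\{d_xf: f\in\A\}$. The function $r$ is lower semicontinuous and bounded, so it is locally constant on a largest open set $V$, which is dense. Let $\overline\A$ be the set of functions $h$ such that $d_xh$ lies in this span for all $x\in V$. If $\A=\{f_1,\ldots,f_l\}$ is independent almost everywhere, then $V$ is the same set as before, and $\overline\A$ is the algebra in Theorem \ref{main}(ii).

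\begin{theorem}\label{center}
Let $\A\subset\C$ and $k\geq1$. Suppose that $r\leq m-2k$ on $V_0=V\cap\{r<m\}$. Then there is a Poisson bracket on $M$, of rank $2k$ almost everywhere on $V_0$, whose center is exactly $\overline\A$. Consequently, $\A$ is the center of some Poisson bracket if and only if $\A=\overline\A$ and $r\neq m-1$ everywhere on $V$.
\end{theorem}
\begin{proof}
Near each point of $V_0$ there are coordinates $(b,x)\in\R^r\times\R^n$, with $n=m-r\geq2k$, in which the components of $b$ belong to $\A$. Cover $V_0$ by coordinate balls $B_1,B_2,\ldots$, each relatively compact in such a chart. Up to a null set, divide each open set $B_j\setminus\bigcup_{i<j}\overline B_i$ into disjoint open dyadic cubes. The union $U$ of all these cubes has full measure in $V_0$.

After an affine change of $x$, a cube has the form $Q\times(0,1)^n$. Put
\[
u_j=\frac{\log x_j}{\log x_1},\qquad 2k<j\leq n .
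\]
The functions $(b,u,x_1,\ldots,x_{2k})$ identify the cube with a product $\R^{m-2k}\times\R^{2k}$, in which $(b,u)$ parametrizes the first factor. The form $\lambda_\st$ of index $0$ on the second factor is convex. Proposition \ref{flat} gives a Poisson bracket on $M$ that vanishes off $U$ and whose leaves in each cube are the level sets of $(b,u)$.

Every element of $\overline\A$ is independent of $x$ on the cubes, so it is a Casimir. Conversely, let $h$ be a Casimir. On a leaf we have $x_j=x_1^{u_j}$ with $u_j>0$ for $j>2k$. So the corner $(b,0)$ lies in the closure of every leaf over $b$. By continuity, $h(b,x)=h(b,0)$ on the cube. Thus $dh$ lies in the span of $d\A$ on $U$, hence on $V_0$, and trivially on $V\setminus V_0$. This proves the first assertion.

The case $k=1$ gives the sufficiency in the second. Suppose now that $\A$ is the center of $\Lambda$. For $h\in\overline\A$, the field $\Lambda^\#(dh)$ vanishes on the dense set $V$, so $h\in\A$. If $r=m-1$ on an open set, then $\Lambda$ has rank at most $1$ there, so it vanishes there. Every function supported in that set is then a Casimir, which gives $r=m$, a contradiction.
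\end{proof}

\section{Some Examples}
\subsection{Almost symplectic manifolds and Euclidean spaces}
Suppose that $TM$ is stably complex. This is the case for $\R^m$, and for the almost symplectic and almost cosymplectic manifolds of \cite{DP}. Since $E\oplus\R^l\cong TV$, the bundle $E$ is stably complex. The map $SO(2k)/U(k)\to SO/U$ is $(2k-1)$-connected, so $E$ is complex over the $(2k-1)$-skeleton. Hence \emph{any} $m-2k$ functions on $M$ are Casimirs of a bracket that has rank $2k$ on $V$ outside a closed set of codimension at least $k+1$, provided $k\neq2$. For $k=2$ we get codimension at least $2$.

In the even-dimensional setting of \cite{DP}, the $2$-form $\sigma$ corresponding to this bracket solves (\ref{DPeq}) and has the required kernel on a dense open set, by \cite[Propositions 2.7 and 3.2]{DP}. So the hypothesis on $\sigma$ in their main theorem can always be met.

\subsection{Generically symplectic structures}
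Let $l=0$ and $\dim M=2k\geq6$. The space $SO(2k)/U(k)$ is simply connected, and the first obstruction to a complex structure on an oriented bundle is the integral Stiefel--Whitney class $W_3$. Theorem \ref{main} therefore determines the best possible codimension of the set where a Poisson structure on $M$ fails to be symplectic:
\begin{itemize}
\item it is exactly $1$ if $M$ is not orientable, for instance for $\R P^{2k}$;
\item it is exactly $3$ if $M$ is orientable and $W_3(M)\neq0$, for instance for $SU(3)/SO(3)\times T^{2k-5}$;
\item it is at least $4$ if $M$ is orientable and $W_3(M)=0$, and at least $k+1$ if $M$ is stably almost complex.
\end{itemize}
The same bounds hold for $M\times\R^l$, with the coordinates of $\R^l$ as Casimirs.

\subsection{Spheres and the limits of the theorem}
Let $f=|x|^2$ on $\R^{2k+1}$, with $k\geq2$. The level spheres are not symplectic, so the rank of a bracket with Casimir $f$ must drop somewhere on each of them. One point on each is enough. Indeed, stereographic projection identifies the complement of a closed half-axis with $(0,\infty)\times\R^{2k}$, and Proposition \ref{flat} applies to $\lambda_\st$ of index $0$. In this example, then, $\Sigma$ can be smaller than Theorem \ref{main} guarantees.

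On the other hand, the existence statement of Theorem \ref{main} is false for $c=2k$ whenever $k\geq2$. With $l=0$, it would give a symplectic form on the complex manifold $\mathbb S^1\times\mathbb S^{2k-1}$. We have not decided the cases $k<c<2k$ and $(k,c)=(2,2)$. Our method stops there because Weinstein handles have index at most $k$, and because Theorem \ref{hp}(b) fails in contact dimension three. Our brackets also vanish to infinite order along $\Sigma$. We do not know whether polynomial or analytic Casimirs always admit a polynomial or analytic bracket of maximal rank when $k\geq2$.

\end{document}
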